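\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical Values of Compact Metric Spaces]{Discrete Homotopy at a Fixed Scale and\\ Critical Values of Compact Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Curnutte, Jones, Plaut, Pueschel, Lusby and Wilkins proved that the critical spectrum of a compact, connected metric space is the union of its refinement critical values and the closure of its homotopy critical values. We give a short proof directly from the definitions. All covers at scales near a given value are mapped into one cover at a fixed larger scale. In the absence of homotopy critical values these maps are injective, and if the given value is not a refinement critical value they have a common image. No classification of critical values into types is needed. We also verify by a parity count that the critical spectrum need not be discrete.
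\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sormani and Wei (\cite{SW}) attached to a compact geodesic space a one-parameter family of covering spaces, and called the set of parameters at which the cover changes the \textit{covering spectrum}. The construction of Berestovskii and Plaut (\cite{BP}), in which finite chains of points take the place of paths, provides such a family $\{X_{\eps}\}_{\eps>0}$ for every connected metric space $X$. For compact geodesic spaces, Plaut and Wilkins (\cite{PW1}, \cite{PW2}) showed that the two families agree after a rescaling of the parameter. In that setting the changes occur along a discrete set, namely the set $H(X)$ of \textit{homotopy critical values}: the scales just above which some discrete loop becomes null.

The general case was taken up by Wilkins (\cite{W}) and by Conant, Curnutte, Jones, Plaut, Pueschel, Lusby and Wilkins (\cite{C}). Here the scales at which $X_{\eps}$ changes form the \textit{critical spectrum} $Cr(X)$. There is now a second source of change, since chains may become able to jump a gap that finer chains cannot cross. The scales at which this happens form the set $R(X)$ of \textit{refinement critical values}. Precise definitions are in Section 3. It is shown in \cite{C} that discreteness is lost:

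\begin{theorem}[{\cite[Theorem 1.1]{C}}]
\label{nondiscrete} For some compact, connected metric space $X$, the set $Cr(X)$ has a non-isolated point.
\end{theorem}

\noindent The main theorem of \cite{C} says that loops and gaps nevertheless account for the whole spectrum.

\begin{theorem}[{\cite[Theorem 1.3]{C}}]
\label{main} Every compact, connected metric space $X$ satisfies
\begin{equation*}
Cr(X)=\overline{H(X)}\cup R(X),
\end{equation*}
where the closure is taken in $\mathbb{R}_{+}=(0,\infty)$.
\end{theorem}

Since $H(X)\subset Cr(X)$, no point of $\overline{H(X)}\setminus H(X)$ is isolated in $Cr(X)$. Thus Theorem \ref{main} contains another result of that paper.

\begin{corollary}[{\cite[Theorem 1.5]{C}}]
For $X$ compact and connected, every isolated point of $Cr(X)$ belongs to $H(X)\cup R(X)$.
\end{corollary}

The purpose of this note is to give a simpler proof of Theorem \ref{main}. The proof in \cite{C}, which is the only one known to us, rests on six lemmas (3.8, 3.9 and 3.11--3.14 there). It sorts critical values into four types, according to whether injectivity or surjectivity of the maps between covers fails, and whether it fails from above or from below. The two non-surjective types receive separate compactness arguments, and the one from below requires an inductively constructed sequence of non-null quadrilaterals.

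We do not compare the covers near $\eps$ with each other directly. Instead we fix one scale $\tau>\eps$ and map them all into $X_{\tau}$. The roles of the two spectra then separate: $H(X)$ controls whether these maps are injective (Lemma \ref{injective}), and $R(X)$ controls whether their images move (Lemma \ref{image}). Two injections with the same image differ by a bijection, and the theorem follows. The second lemma treats both sides of $\eps$ at once, because a single $\eps$-chain, being finite, is also a chain at all slightly smaller scales. This is what removes the division into types and the quadrilaterals.

Several ingredients are due to \cite{C}, although we reprove everything we use. The inclusion $\overline{H(X)}\cup R(X)\subset Cr(X)$ is obtained as it is there. Lemma \ref{injective} is the first half of \cite[Lemma 3.11]{C}, with the same argument. The passage to a limiting pair of points at a fixed larger scale, and the moves in (\ref{moves}) below, occur in the proof of \cite[Lemma 3.14]{C}, where they are applied to scales above $\eps$ under an injectivity hypothesis. What we add is the two-sided Lemma \ref{image}, which needs no such hypothesis, and the deduction of the theorem from it. In Section 4 we also shorten the proof of Theorem \ref{nondiscrete}, using the same example as \cite{C} up to its proportions.

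Related questions have since been studied for Vietoris--Rips complexes of compact metric spaces. Gori\v{c}an and Virk (\cite[Lemma 4.2 and Theorem 4.4]{GV}), who likewise take limits of pairs, show that new elements of the fundamental group appear only at scales in the closure of the set of local minimum values of the distance function. M\'emoli and Wang (\cite{MW}) show that the homotopy type is constant across intervals containing no stationary value of the diameter. These results give necessary conditions for a scale to be critical, whereas Theorem \ref{main} is an equality. We do not use them.

\section{Background on Discrete Homotopy}

We follow the terminology of \cite{BP} and \cite{C}. Throughout, $(X,d)$ is a connected metric space with a base point $\ast$.

An \textit{$\eps$-chain} is a finite sequence $\alpha=\{x_0,\dots,x_n\}$ in $X$ each of whose \textit{steps} $\{x_{i-1},x_i\}$ satisfies $d(x_{i-1},x_i)<\eps$. It is an \textit{$\eps$-loop} if $x_0=x_n$. The points reachable from $\ast$ by $\eps$-chains form an open and closed set, so every point is reachable. We write $\alpha^{-1}$ for $\alpha$ read backwards and $\alpha\beta$ for concatenation, and we identify $\{x,x\}$ with $\{x\}$.

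A \textit{basic move} turns one $\eps$-chain into another with the same endpoints by inserting or deleting one point. Chains related by finitely many basic moves are \textit{$\eps$-homotopic}, written $\alpha\sim_{\eps}\beta$. An $\eps$-loop is \textit{$\eps$-null} if it is $\eps$-homotopic to a constant chain. We will use two elementary facts.

\begin{enumerate}
\item[1)] \textit{Cancellation.} Concatenation and reversal respect $\sim_{\eps}$, and $\alpha\alpha^{-1}$ is $\eps$-null, as one sees by deleting points from the middle outwards. Hence common factors may be cancelled. In particular, $\eps$-chains $\alpha,\beta$ with the same endpoints are $\eps$-homotopic exactly when $\alpha\beta^{-1}$ is $\eps$-null.
\item[2)] \textit{Openness.} An $\eps$-chain or $\eps$-homotopy is subject to finitely many strict inequalities $d(p,q)<\eps$. It is therefore a $\delta$-chain or $\delta$-homotopy for every $\delta>\eps$, and also for every $\delta<\eps$ close enough to $\eps$.
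\end{enumerate}

The \textit{$\eps$-cover} $X_{\eps}$ consists of the classes $[\alpha]_{\eps}$ of $\eps$-chains starting at $\ast$. We need it only as a set. For $\delta<\eps$ the \textit{bonding map} $\varphi_{\eps\delta}:X_{\delta}\rightarrow X_{\eps}$ sends $[\alpha]_{\delta}$ to $[\alpha]_{\eps}$. Evidently
\begin{equation}
\label{compose}
\varphi_{\tau\delta}=\varphi_{\tau\lambda}\circ\varphi_{\lambda\delta}\qquad\text{for }\delta<\lambda<\tau,
\end{equation}
so for fixed $\tau$ the image of $\varphi_{\tau\delta}$ grows with $\delta$.

\section{The Critical Spectrum}

We first recall the three sets in Theorem \ref{main}, as defined in \cite[Definitions 3.1--3.3]{C}.

\begin{definition}
Let $\eps>0$.
\begin{enumerate}
\item[\emph{1)}] $\eps\in H(X)$ if some $\eps$-loop is $\delta$-null for every $\delta>\eps$ without being $\eps$-null. Such a loop is called essential.
\item[\emph{2)}] $\eps\in R(X)$ if there are points $x,y$ with $d(x,y)=\eps$ such that, for every $\delta>\eps$ close enough to $\eps$, the chain $\{x,y\}$ is $\delta$-homotopic to no $\eps$-chain. Such a pair is called an essential gap.
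\item[\emph{3)}] $\eps\in Cr(X)$ if $\eps$ lies in no non-critical interval. Here an open interval $I\subset\mathbb{R}_{+}$ is non-critical if $\varphi_{\lambda\delta}$ is bijective for all $\delta<\lambda$ in $I$.
\end{enumerate}
\end{definition}

\noindent The complement of $Cr(X)$ is a union of open intervals, so $Cr(X)$ is closed in $\mathbb{R}_{+}$. The next two lemmas are independent of each other.

\begin{lemma}
\label{injective} If $0<\delta<\tau$ and $H(X)\cap[\delta,\tau)=\emptyset$, then $\varphi_{\tau\delta}$ is injective.
\end{lemma}

\begin{proof}
Suppose that two $\delta$-chains $\alpha,\beta$ are $\tau$-homotopic but not $\delta$-homotopic. The set of $r$ for which $\alpha\beta^{-1}$ is an $r$-null $r$-loop contains $\tau$ but not $\delta$. By openness it is a ray $(h,\infty)$ with $\delta\leq h<\tau$. Then $\alpha\beta^{-1}$ is an essential $h$-loop, contrary to the hypothesis.
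\end{proof}

\begin{lemma}
\label{image} Let $X$ be compact, $0<\eps<\tau$, and $\eps\notin R(X)$. Then the maps $\varphi_{\tau\delta}$ have the same image for all $\delta$ in some open interval containing $\eps$.
\end{lemma}

\begin{proof}
Consider integers $n$ with $0<\frac1n<\min\{\eps,\tau-\eps\}$. It suffices to find one for which every two-point $(\eps+\frac1n)$-chain is $\tau$-homotopic to an $(\eps-\frac1n)$-chain. Indeed, the same then holds for longer chains, one step at a time. So $X_{\eps-1/n}$ and $X_{\eps+1/n}$, and hence all covers between them, have the same image in $X_{\tau}$.

Suppose that for each $n$ there is a counterexample $\{x_n,y_n\}$. Along a subsequence, $x_n\rightarrow x$ and $y_n\rightarrow y$, with $d(x,y)\leq\eps$. There is an $\eps$-chain $\beta$ with $\{x,y\}\sim_{\tau}\beta$: if $d(x,y)<\eps$ take $\beta=\{x,y\}$, and if $d(x,y)=\eps$ use the fact that $\{x,y\}$ is not an essential gap. Since $d(x,y_n)\rightarrow d(x,y)<\tau$, for large $n$ in the subsequence we have
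\begin{equation}
\label{moves}
\{x_n,y_n\}\sim_{\tau}\{x_n,x,y_n\}\sim_{\tau}\{x_n,x,y,y_n\}\sim_{\tau}\{x_n,x\}\,\beta\,\{y,y_n\}.
\end{equation}
In the last chain, the lengths of the two outer steps tend to $0$, and the other steps are those of the fixed $\eps$-chain $\beta$. It is therefore an $(\eps-\frac1n)$-chain for large $n$, contradicting the choice of $\{x_n,y_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps>0$ lie outside $\overline{H(X)}\cup R(X)$, and choose $0<\sigma<\eps<\tau$ with $H(X)\cap(\sigma,\tau)=\emptyset$. By Lemmas \ref{injective} and \ref{image}, there is an open interval $I\subset(\sigma,\tau)$ containing $\eps$ such that the maps $\varphi_{\tau\delta}$, $\delta\in I$, are bijections onto one and the same subset of $X_{\tau}$. By (\ref{compose}), $\varphi_{\lambda\delta}=\varphi_{\tau\lambda}^{-1}\circ\varphi_{\tau\delta}$ is bijective for all $\delta<\lambda$ in $I$. Hence $\eps\notin Cr(X)$.

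For the other inclusion, since $Cr(X)$ is closed, we need only consider $\eps\in H(X)\cup R(X)$. Take an essential $\eps$-loop $\gamma$ at a point $x$, or an essential gap $\{x,y\}$ of length $\eps$, and let $\alpha$ be an $\eps$-chain from $\ast$ to $x$. Let $\delta>\eps$ be close to $\eps$. In the first case, $[\alpha\gamma]_{\eps}$ and $[\alpha]_{\eps}$ are distinct by cancellation and have the same image under $\varphi_{\delta\eps}$. In the second, $[\alpha\{x,y\}]_{\delta}$ is not in the image of $\varphi_{\delta\eps}$, because $\alpha\{x,y\}\sim_{\delta}\beta$ with $\beta$ an $\eps$-chain would make $\{x,y\}$ $\delta$-homotopic to the $\eps$-chain $\alpha^{-1}\beta$. In both cases $\varphi_{\delta\eps}$ fails to be bijective for all $\delta>\eps$ close to $\eps$, so $\eps\in Cr(X)$.
\end{proof}

\begin{remark}
Compactness entered only in the choice of a subsequence in Lemma \ref{image}. It cannot be omitted from the theorem; see \cite[Example 3.15]{C}.
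\end{remark}

\section{An Example of a Non-Discrete Spectrum}

The space and loops below are those of ``Rapunzel's Comb'' (\cite[Example 4.5]{C}), with different proportions. In \cite{C} the loops are shown to be non-null by means of pre-essential gaps and a gap number, whose homotopy invariance is checked case by case. We count crossings between two quadrants modulo $2$, as in the usual computation of a winding number. Invariance then comes down to one observation about triangles.

\begin{proof}[Proof of Theorem \ref{nondiscrete}]
Put $S=\{0\}\cup\{2^{-n}:n\geq0\}$. Let $X\subset\mathbb{R}^2$, with the Euclidean metric, be the union of the \textit{teeth} $\{(u,v):1\leq|u|\leq3,\ v\in S\}$, the \textit{sides} $\{-3,3\}\times[0,4]$, and the \textit{top} $[-3,3]\times\{4\}$. This space is compact and path connected. Fix $h=2^{-n}$ with $n\geq1$, let $\eps=\sqrt{4+h^2}<3$, and consider the rectangular $\eps$-loop
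\begin{equation*}
\gamma=\{(1,2h),\,(-1,2h),\,(-1,h),\,(1,h),\,(1,2h)\}.
\end{equation*}
Its vertex set has diameter $\eps$, so $\gamma$ is $\delta$-null for every $\delta>\eps$. To see that it is not $\eps$-null, divide $X$ into the quadrants
\begin{equation*}
Q_1=\{u\geq0,\ v>h\},\quad Q_2=\{u<0,\ v>h\},\quad Q_3=\{u<0,\ v\leq h\},\quad Q_4=\{u\geq0,\ v\leq h\}.
\end{equation*}
Two points of $X$ in opposite quadrants are at least $\eps$ apart. Indeed, if either lies on a side or on the top, they differ by at least $3$ in one coordinate. If both lie on teeth, they differ by at least $2$ in $u$ and, since $S$ misses $(h,2h)$, by at least $h$ in $v$.

For an $\eps$-chain $\alpha$, let $c(\alpha)$ be the number, modulo $2$, of its steps having one end in $Q_1$ and the other in $Q_2$. A basic move exchanges $\{p,q\}$ with $\{p,z,q\}$, where $p,z,q$ are pairwise less than $\eps$ apart, and so it changes $c$ by $c(\{p,z,q,p\})$. If the three points do not meet both $Q_1$ and $Q_2$, this is $0$. If they do, then they avoid $Q_3$ and $Q_4$, and it is again $0$ because a loop in $Q_1\cup Q_2$ changes quadrant an even number of times. Thus $c$ is an $\eps$-homotopy invariant. As $c(\gamma)=1$ and $c$ vanishes on constant chains, $\gamma$ is essential.

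Therefore $\sqrt{4+4^{-n}}\in H(X)$ for every $n\geq1$. These numbers decrease strictly to $2$, and $\overline{H(X)}\subset Cr(X)$, so $2$ is a non-isolated point of $Cr(X)$.
\end{proof}

\end{document}
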